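\documentclass[a4paper, amsfonts, amssymb, amsmath, reprint, showkeys, nofootinbib, twoside]{revtex4-1}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\begin{document}
\title{Holography and matter creation: when the phantom divide is crossed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a universe with holographic dark energy and adiabatic creation of dark matter crosses the phantom divide, a question left open by C\'ardenas, Cruz and Lepe. The treatment is analytic, and both the holographic density and the creation rate are free functions of the Hubble parameter. Conserved baryons are the only additional ingredient required. For any rate, the total equation of state crosses $-1$ at most once, and only towards the phantom side. If $\Gamma/3H$ decreases with $H$ and can exceed one, the crossing occurs exactly when the primordial baryon fraction lies above a critical value. We characterize the models for which this value is zero. For Barrow holography with $\Gamma\propto H^{\alpha}$, the observed baryon fraction gives a sharp exponent $\alpha_c\simeq-0.72$, above which not even an apparent phantom behavior is possible. The phantom to quintessence direction suggested by DESI is realized by the apparent dark energy on an open set of parameters.
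\end{abstract}

\keywords{holography, matter creation, dark energy, phantom divide}

\maketitle

\section{Introduction}

Thermodynamics suggests two ways of accelerating the cosmic expansion. The irreversible production of particles generates a negative pressure \cite{prigogine}, and the holographic bound ties a dark energy density to an infrared length \cite{cohen}. With the Hubble radius and the area law, the second mechanism gives the wrong equation of state (EoS) \cite{hsu}. This can be repaired by deforming the horizon entropy \cite{barrow}, or by adding matter creation, as Kumar and Singh proposed \cite{sing}.

C\'ardenas, Cruz and Lepe \cite{ccl} used both remedies, joining the Barrow density to the power law rate of Ref.~\cite{waga}. They integrated the model numerically and fitted it to $H(z)$ data. At the best fit they found a transition to acceleration, an effective quintessence behavior and no turning point of $H$. They left open which adjustment of the model could produce a phantom crossing at effective level. The question has become more pressing since the DESI measurements, which favor a dark energy that was phantom in the past and is not so today \cite{desi}.

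Recent holographic work seeks a crossing by changing the dark energy sector. The proposals include a scale dependent Barrow exponent \cite{yerokhin}, extended infrared cutoffs \cite{chen} and a Hubble dependent EoS embedded in modified gravity \cite{defelice}. On the side of matter creation, effective phantom behavior for particular rates was studied in Refs.~\cite{nunes,challenging}. Critical points or special solutions have been obtained for creation with a second fluid \cite{pan,halder} and with interacting holographic dark energy \cite{mandal}. The closest observation to ours is that of Bhattacharjee et al.~\cite{bhatta}, who kept baryons and radiation conserved and noticed transient phantom orbits in their phase portraits. Their rate depends on the dark matter density, and $\Gamma/3H$ stays on one side of unity along each orbit. All these studies treat particular models. We are not aware of an earlier necessary and sufficient condition for a universe that starts with negligible creation to become phantom.

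Here we derive such a condition for a whole class of horizon entropies and rates, which contains the model of Ref.~\cite{ccl}. The usual stability analysis does not give it, because the solutions that cross and those that do not end at the same de Sitter point.

In section \ref{sec:model} we set up the model and obtain the results that hold in the presence of baryons and radiation. In section \ref{sec:critical} we find the crossing threshold, discuss the dark energy that an observer would infer, and work out three special cases. Section \ref{sec:final} contains the conclusions. The main statements are labeled (R1)--(R5). We set $8\pi G=c=k_B=1$.

\section{Holography, matter creation and conserved matter}
\label{sec:model}

Consider an expanding, spatially flat Friedmann-Lema\^itre-Robertson-Walker universe. It contains dark matter ($m$) created adiabatically at a rate $\Gamma$, baryons ($b$), radiation ($r$) and holographic dark energy ($x$):
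\begin{align}
&3H^2=\rho_T=\rho_m+\rho_b+\rho_r+\rho_x, \label{eq:fried}\\
&\dot\rho_m+3H\rho_m=\Gamma\rho_m, \label{eq:dm}\\
&\dot\rho_b+3H\rho_b=0,\qquad \dot\rho_r+4H\rho_r=0, \label{eq:br}\\
&\dot\rho_x+3H(1+\omega_x)\rho_x=0. \label{eq:de}
\end{align}
With the Hubble radius as cutoff, any choice of horizon entropy makes $\rho_x$ a function of $H$, and Eq.~(\ref{eq:de}) defines $\omega_x$. The acceleration equation, with creation pressure $p_c=-\Gamma\rho_m/3H$, follows by differentiating Eq.~(\ref{eq:fried}). The system of Ref.~\cite{ccl} is the case $\rho_b=\rho_r=0$.

A prime will denote $d/d\tau$, with $\tau=3\ln a$. We define
\begin{align}
&M=\rho_T-\rho_x,\qquad g=\frac{\Gamma}{3H},\qquad \mu=\frac{dM}{d\rho_T},\nonumber\\
&F=\frac{d\ln\rho_T}{d\ln M},\qquad \kappa=-\frac{d\ln g}{d\ln M}.
\end{align}
Two hypotheses will be used.

\begin{itemize}
\item[(H1)] $\rho_x$ and $\Gamma$ are smooth functions of $H$. On the physical branch $\mu>0$, and $M$ takes all values in $(0,\infty)$.
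\item[(H2)] $g>0$ and $\kappa>0$, and $\kappa$ has a finite positive limit as $M\to\infty$.
\end{itemize}
The first says that more matter gives faster expansion. It allows us to regard $g$ as a function of $M$, and it is assumed throughout. The second says that creation fades at high density.

The EoS of the total energy density is given by $1+\omega_{\rm eff}=-\rho_T'/\rho_T$. From Eqs.~(\ref{eq:fried})--(\ref{eq:br}),
\begin{align}
&M'=-(1-g)\rho_m-\rho_b-\tfrac43\rho_r, \label{eq:M}\\
&1+\omega_{\rm eff}=-F\,M'/M. \label{eq:weff}
\end{align}
Since $F>0$, a crossing of the divide by $\omega_{\rm eff}$ is the same as a turning point of $M$, or of $H$. The holographic sector enters Eq.~(\ref{eq:M}) only through the function $g(M)$.

Our main example is the choice of Ref.~\cite{ccl}, which we call the Barrow model:
\begin{equation}
\rho_x=3\gamma H_0^2E^{2-\Delta},\qquad \Gamma=3\beta H_0E^{\alpha}, \label{eq:barrow}
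\end{equation}
where $E=H/H_0$. We take $0<\beta,\gamma<1$, $\alpha<1$ and $0\le\Delta\le2$. In terms of
\begin{equation}
u=\frac{\rho_x}{\rho_T}=\gamma E^{-\Delta},\quad k=\frac{1-\alpha}{2},\quad s=1-\frac\Delta2,
\end{equation}
the physical branch is $u<1$, and
\begin{equation}
\mu=1-su,\qquad F=\frac{1-u}{1-su},\qquad \kappa=kF. \label{eq:kappa}
\end{equation}
Both hypotheses hold, and $0<F\le1$.

\subsection{The model without conserved matter}

If $\rho_b=\rho_r=0$, Eq.~(\ref{eq:M}) becomes $M'=-[1-g(M)]M$. A zero of $M'$ is then a fixed point, which no other solution reaches at finite $\tau$. Hence $1+\omega_{\rm eff}$ never changes sign. This is the familiar obstruction for a single barotropic fluid, and it is known that additional degrees of freedom can remove it \cite{nogo}. It shows that no other choice of $\rho_x(H)$ and $\Gamma(H)$ obeying (H1) would have given a crossing in Ref.~\cite{ccl}.\footnote{In this case Eq.~(\ref{eq:weff}) is equivalent to $\omega_{\rm eff}=(\omega_x\rho_x-g\rho_m)/\rho_T$. The creation term appears with the opposite sign in Eq.~(21) of Ref.~\cite{ccl}. The minus sign is required by $p_c<0$ and agrees with the deceleration parameter given there.}

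\subsection{Exploring the general model}
\label{sec:general}

From now on $\rho_m>0$, $\rho_b>0$ and $\rho_r\ge0$. At an instant where $M'=0$ we also have $g'=0$, because $g$ depends on $M$ alone. Differentiating Eq.~(\ref{eq:M}) there gives
\begin{equation}
M''\big|_{M'=0}=(1-g)^2\rho_m+\rho_b+\tfrac{16}{9}\rho_r>0.
\end{equation}
Every stationary point of $M$ is thus a strict minimum. There cannot be two, since a maximum would lie between them. We have not used (H2), so we obtain the following.

\medskip
\noindent\textbf{(R1)} \emph{For any $\rho_x(H)$ and $\Gamma(H)$ obeying (H1), $\omega_{\rm eff}$ equals $-1$ at most once. If it does, it passes from $\omega_{\rm eff}>-1$ to $\omega_{\rm eff}<-1$.}
\medskip

A restriction to one direction has also been found, by other means, for the effective dark energy of shift symmetric media \cite{beltran}.

We now assume (H2) as well, and consider the solutions that come from high density, where $g\to0$. If $g(0^+)\le1$, then $g<1$ and $M'<0$ at all times, so there is no crossing. In this case $M\to0$: at a positive limit we would have $g<1$, and all three densities in $M$ would decay to zero.

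If $g(0^+)>1$, there is a unique $M_*$ with $g(M_*)=1$. It describes a de Sitter state sustained by creation, and we write $\kappa_*=\kappa(M_*)$. By Eq.~(\ref{eq:M}), $M'<0$ whenever $M\ge M_*$. Thus $M$ is bounded above towards the future, and since $M>\rho_b$ the solution exists for all later $\tau$. There are two possibilities.

Suppose that $M>M_*$ forever. Then $M$ decreases to a limit, which must be $M_*$ by the argument just given. There is no crossing.

Suppose instead that $M$ reaches $M_*$. It then passes below this value and cannot come back to it at finite $\tau$. From that moment $g>1$ and $\rho_m$ increases. By (R1), $M$ is eventually monotonic, so it has a limit in $(0,M_*]$. A limit smaller than $M_*$ would make $\rho_m$ grow exponentially, contradicting $\rho_m<M$. Therefore $M\to M_*$ from below, and $M$ has a turning point.

We conclude that \emph{the crossing occurs if and only if $g$ reaches one at a finite scale factor}. In both cases $M\to M_*$, so the phantom stage does not lead to a big rip.

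Let us see when the first possibility is excluded. If $\xi=M-M_*$ stays positive, Eq.~(\ref{eq:M}) gives
\begin{equation}
\xi'\le-A\xi-\rho_b,\qquad A=\frac{(1-g)\rho_m}{\xi}. \label{eq:xi}
\end{equation}
Here $(1-g)/\xi=\kappa_*/M_*+O(\xi)$ and $\rho_m=M_*+\xi+O(e^{-\tau})$, so that $A=\kappa_*+O(\xi)+O(e^{-\tau})$. Since $A\to\kappa_*>0$, Eq.~(\ref{eq:xi}) shows that $\xi$ decays exponentially, and $A-\kappa_*$ is therefore integrable. Using $\rho_b\propto e^{-\tau}$ we find, for $\tau\ge\tau_1$ and some $C>0$,
\begin{equation}
\left(\xi\,e^{\int_{\tau_1}^{\tau}A\,d\tau}\right)'\le-Ce^{(\kappa_*-1)\tau}.
\end{equation}
For $\kappa_*\ge1$ the integral of the right side diverges, which contradicts $\xi>0$.

\medskip
\noindent\textbf{(R2)} \emph{If $M_*$ exists and $\kappa_*\ge1$, any positive amount of conserved baryons forces a phantom crossing.}
\medskip

The mechanism is an overshoot. The creation rate responds to the total density, and when it has become large enough to hold $\rho_m$ constant, the baryons are still diluting. The expansion rate then falls below its de Sitter value and has to climb back.

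\section{Critical parameters}
\label{sec:critical}

We now locate the threshold for $\kappa_*<1$. As is usual at late times, radiation is neglected in this section. Define
\begin{equation}
\phi=\frac{\rho_b}{M},\qquad y=1-g,\qquad P=1+y\,\frac{1-\phi}{\phi}.
\end{equation}
Equations (\ref{eq:br}), (\ref{eq:M}) and (\ref{eq:weff}) give $M'=-\rho_bP$ and
\begin{align}
&\phi'=-g\phi(1-\phi),\qquad y'=-\kappa g\phi P, \label{eq:system}\\
&1+\omega_{\rm eff}=F\phi P=F\,[1-g(1-\phi)]. \label{eq:wP}
\end{align}
The baryon fraction $\phi$ decreases strictly. It tends to zero, because $g$ is bounded away from zero towards the future. Regarding $\kappa$ as a function of $y$, we can reduce the whole class of models to
\begin{equation}
\frac{dy}{d\phi}=\kappa(y)\left(\frac y\phi+\frac1{1-\phi}\right). \label{eq:master}
\end{equation}
For $y>0$ this can also be written as
\begin{equation}
\frac{d\phi}{dy}=\frac{\phi(1-\phi)}{\kappa(y)\,[\phi+y(1-\phi)]}. \label{eq:inverse}
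\end{equation}
By (H2), the right side is continuous up to $y=1$ and locally Lipschitz in $\phi\in[0,1]$. The solutions that come from high density are therefore labeled uniquely by the primordial baryon fraction
\begin{equation}
f=\phi|_{y=1}\in(0,1).
\end{equation}
If creation is negligible before recombination, the Planck values $\Omega_bh^2=0.02237$ and $\Omega_ch^2=0.1200$ \cite{planck} give $f=0.157$. The comoving number of dark matter particles, relative to its primordial value, is
\begin{equation}
\mathcal N=\exp\int_{-\infty}^{\tau}g\,d\tau=\frac{f(1-\phi)}{\phi(1-f)}. \label{eq:N}
\end{equation}

\subsection{The analysis of the simple model}
\label{sec:simple}

Take first the cutoff of Cohen et al., $\Delta=0$, with any $\alpha<1$. Then $M_*$ exists, $\kappa=k$ is constant and Eq.~(\ref{eq:master}) is linear. The case $k\ge1$ is settled by (R2). For $0<\lambda<1$ we introduce
\begin{equation}
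J_\lambda(\phi)=\lambda\sum_{n=1}^{\infty}\frac{\phi^n}{n-\lambda}. \label{eq:J}
\end{equation}
Comparing coefficients shows that $J_\lambda$ solves Eq.~(\ref{eq:master}) with $\kappa=\lambda$. For $k<1$ the solution with $y(f)=1$ is thus
\begin{equation}
y=J_k(\phi)+\left[1-J_k(f)\right]\left(\frac\phi f\right)^k. \label{eq:exact}
\end{equation}
The expansion history follows in parametric form,
\begin{equation}
E=\left(\frac{\beta}{1-y}\right)^{1/(2k)},\qquad (1+z)^3=\frac{\phi E^2}{\phi_0},
\end{equation}
where $y(\phi_0)=1-\beta$.

As $\phi\to0$ the last term of Eq.~(\ref{eq:exact}), when present, dominates $J_k=O(\phi)$. Hence $y$ reaches zero if and only if $J_k(f)>1$. The function $\lambda\mapsto J_\lambda(f)$ increases from $0$ to $\infty$ on $(0,1)$, so the equations
\begin{equation}
\kappa_c\sum_{n=1}^{\infty}\frac{f^n}{n-\kappa_c}=1,\qquad \alpha_c=1-2\kappa_c \label{eq:critical}
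\end{equation}
define a unique $\kappa_c(f)\in(0,1)$. \emph{The simple model crosses the divide if and only if $\alpha<\alpha_c(f)$}, whatever the values of $\beta$ and $\gamma$.

For $f=0.157$, the first three terms of Eq.~(\ref{eq:J}) give $J_{0.860}\simeq0.985$ and $J_{0.865}\simeq1.026$. The remainder is below $f^4/[3(1-f)]<3\times10^{-4}$. Therefore
\begin{equation}
-0.73<\alpha_c<-0.72. \label{eq:number}
\end{equation}

\subsection{Analysis of the full model}
\label{sec:full}

The exact solution provides barriers for any function $\kappa(y)$. Let $D_\lambda=\phi^{-\lambda}[y-J_\lambda(\phi)]$, with $0<\lambda<1$. Equation (\ref{eq:master}) gives
\begin{equation}
\frac{dD_\lambda}{d\phi}=(\kappa-\lambda)\,\frac{\phi^{-\lambda}P}{1-\phi}. \label{eq:D}
\end{equation}
While $y>0$ we have $P>0$, and both $y$ and $\phi$ decrease with time. Choose a point $(\phi_1,y_1)$ of the solution with $y_1>0$, possibly the initial point $(f,1)$. Two tests follow.

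\begin{itemize}
\item[(a)] Suppose that $y_1\ge J_\lambda(\phi_1)$ and that $\kappa\le\lambda$ for all attainable $y\in[0,y_1]$. Then $D_\lambda$ does not decrease with time, so $y\ge J_\lambda(\phi)>0$ ever after. There is no crossing.
\item[(b)] Suppose that $y_1<J_\lambda(\phi_1)$ and that $\kappa\ge\lambda$ on $[0,y_1]$. If $y$ stayed positive, $D_\lambda$ would stay below its negative value at $\phi_1$. We would have $y\le J_\lambda(\phi)-C\phi^\lambda$ with $C>0$, which is negative for small $\phi$. Hence there is a crossing.
\end{itemize}

Assume that $M_*$ exists, and let $\kappa_-$ and $\kappa_+$ be the minimum and maximum of $\kappa$ on $0\le y\le1$. Since $\phi M\propto a^{-3}$, the value $y=0$ is reached at finite $a$ exactly when the solution of Eq.~(\ref{eq:inverse}) has a positive limit as $y\to0^+$. That equation is regular at such an endpoint. By continuous dependence, a crossing survives small changes of $f$ and uniformly small changes of $\kappa$. By the comparison theorem, applied from $y=1$ downwards, it also survives any increase of $f$ or of the function $\kappa$.

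The values of $f$ that cross therefore form an interval $(f_c,1)$. It is not empty, by test (b) with $\lambda\le\kappa_-$, because $J_\lambda(f)\to\infty$ as $f\to1$. If $\kappa_*\ge1$, then $f_c=0$ by (R2). If $\kappa_*<1$, take $\lambda\in(\kappa_*,1)$ and $y_1\in(0,1)$ such that $\kappa\le\lambda$ on $[0,y_1]$. Every sufficiently small $f$ satisfies $J_\lambda(f)\le y_1$. Since $\phi_1<f$, test (a) then applies, and $f_c>0$. Finally we apply the tests at $(f,1)$, with $\lambda=\kappa_c$ in (a) and $\lambda$ slightly above $\kappa_c$ in (b). Altogether we have shown the following.

\medskip
\noindent\textbf{(R3)} \emph{Under (H1) and (H2), $\omega_{\rm eff}$ crosses $-1$ if and only if $M_*$ exists and $f>f_c$. The critical fraction $f_c\in[0,1)$ depends only on the function $\kappa(y)$, and it vanishes if and only if $\kappa_*\ge1$. There is a crossing when $\kappa_->\kappa_c(f)$, and none when $\kappa_+\le\kappa_c(f)$.}
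\medskip

The simple model shows that the constant $\kappa_c(f)$ is optimal in both statements.

The baryon fraction also limits the depth of the phantom stage. At the crossing $P=0$, so $y=-\phi/(1-\phi)>-f/(1-f)$. Afterwards $y$ increases, and $\phi P=y+g\phi>y$. For any model with $F\le1$, Eq.~(\ref{eq:wP}) then gives
\begin{equation}
\omega_{\rm eff}>-\frac1{1-f}\simeq-1.19. \label{eq:depth}
\end{equation}

We turn to the Barrow model with $\Delta>0$. Eliminating $E$ from Eq.~(\ref{eq:barrow}) we get
\begin{equation}
u=u_*\,g^{\Delta/(2k)},\qquad u_*=\gamma\beta^{-\Delta/(2k)}. \label{eq:ustar}
\end{equation}
Thus $M_*$ exists if and only if $u_*<1$. In that case $\kappa(y)$ increases with $y$ from $\kappa_-=\kappa_*$ to $\kappa_+=k$. At fixed $y<1$ it decreases strictly with $u_*$. By (R3) there is no crossing for $k\le\kappa_c$. For $k>\kappa_c$, the continuity and comparison arguments above show that the values of $u_*$ that cross form an interval $(0,u_c)$, with $u_c\le1$.

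To bound $u_c$, note that $\kappa=\lambda$ when $u$ equals
\begin{equation}
U(\lambda)=\frac{k-\lambda}{k-s\lambda}.
\end{equation}
If $u_*<U(\kappa_c)$, then $\kappa_->\kappa_c$ and there is a crossing. In the other direction, let $\lambda<\kappa_c$ and $y_1=J_\lambda(f)<1$. Test (a) excludes a crossing if $u\ge U(\lambda)$ at $y=y_1$. We arrive at the following criterion.

\medskip
\noindent\textbf{(R4)} \emph{The Barrow model with $\Delta>0$ crosses the divide if and only if $\alpha<\alpha_c(f)$ and $u_*<u_c(\alpha,\Delta,f)$. For every $\lambda\in(0,\kappa_c)$,}
\begin{equation}
0<U(\kappa_c)\le u_c\le\frac{U(\lambda)}{[1-J_\lambda(f)]^{\Delta/(2k)}}. \label{eq:uc}
\end{equation}

The exponent $\alpha_c$ is therefore sharp for every $\Delta$: for each $\alpha<\alpha_c$, a small enough $\gamma$ gives a crossing.

We shall also need that $u_c<u_*<1$ implies the strict inequality $f<f_c$. At $y=1/2$ the solution of Eq.~(\ref{eq:inverse}) lies strictly below the one for $u_*=u_c$, which does not cross. This remains true if its $f$ is slightly increased, and comparison on $0<y\le1/2$ then excludes a crossing.

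The same variables describe the onset of acceleration. With the coincidence parameter $r=M/\rho_x$ we have $F=r/(r+\Delta/2)$, and the deceleration parameter is
\begin{equation}
q=-1+\frac32\,\frac{r}{r+\Delta/2}\,[1-g(1-\phi)].
\end{equation}
While $H$ decreases, $F$ does not increase, and the bracket is positive and strictly decreasing. By section \ref{sec:general}, one of the two factors reaches or tends to zero. So $q$ falls monotonically from $1/2$ to $-1$, and it stays below $-1$ after a crossing. The transition found at the best fit in Ref.~\cite{ccl} thus occurs exactly once for all our parameter values, at the instant when
\begin{equation}
r\,[1-3g(1-\phi)]=\Delta.
\end{equation}
This relation replaces the condition $r=1$, and it explains why the latter did not locate the transition in that work.

\subsection{The apparent dark energy}
\label{sec:apparent}

An observer who assumes that all matter is conserved, and calibrates it at early times, attributes to dark energy the density
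\begin{equation}
\rho_a=\rho_T-\frac{\rho_b}{f}=\rho_x+M\left(1-\frac\phi f\right).
\end{equation}
It is known that such an inferred component can look phantom, both in coupled models \cite{das} and with matter creation \cite{nunes}. Its EoS, $\omega_a=-1-\rho_a'/\rho_a$, is the quantity to compare with the DESI reconstruction.

In this subsection we assume in addition that $\rho_x\ge0$ does not decrease with $H$, as in the Barrow model. Then $\rho_a>0$ and $\mu\le1$. From $\rho_T'=-\rho_bP/\mu$ we obtain
\begin{equation}
(1+\omega_a)\rho_a=\frac{\rho_b}{f\mu}\,(fP-\mu). \label{eq:wa}
\end{equation}
If $\omega_{\rm eff}$ crosses, then $P\le0$ and $\omega_a<-1$ from that moment on.

Suppose next that $\kappa\le\kappa_c$ wherever $g\le1$. Test (a), with $\lambda=\kappa_c$, gives $y\ge J_\lambda(\phi)$. Hence $P-1$ is at least
\begin{equation}
\frac{1-\phi}{\phi}J_\lambda(\phi)=\frac{\lambda}{1-\lambda}-\sum_{n=1}^\infty\frac{\lambda\,\phi^n}{(n-\lambda)(n+1-\lambda)}.
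\end{equation}
This expression decreases strictly with $\phi$, and by Eq.~(\ref{eq:critical}) it equals $(1-f)/f$ at $\phi=f$. Thus $fP>1\ge\mu$ at all times. Since $H$ decreases, we also have $\rho_x'\le0$.

We finally show that $P\to\infty$ whenever there is no crossing, apart from the borderline cases $g(0^+)=1$ and $f=f_c$. If $g(0^+)<1$ this is immediate, because $y$ is bounded away from zero. If $M_*$ exists and $f<f_c$, then $\kappa_*<1$. Let $\bar y(\phi)>0$ be the solution with primordial fraction $f_c$. The difference $\delta=y-\bar y$ is positive at $\phi=f$ and remains so by uniqueness. From Eq.~(\ref{eq:master}),
\begin{equation}
\frac{d\ln\delta}{d\ln\phi}=\kappa(y)+\frac{\kappa(y)-\kappa(\bar y)}{y-\bar y}\left(\bar y+\frac{\phi}{1-\phi}\right).
\end{equation}
As $\phi\to0$, both $y$ and $\bar y$ tend to zero and the right side tends to $\kappa_*$. For any $\lambda\in(\kappa_*,1)$ we then have $y>\delta\ge C\phi^\lambda$ at small $\phi$, so $P\to\infty$. Using Eq.~(\ref{eq:wa}) we can collect these facts.

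\medskip
\noindent\textbf{(R5)} \emph{If $\kappa\le\kappa_c(f)$ wherever $g\le1$, none of $\omega_{\rm eff}$, $\omega_x$ and $\omega_a$ is ever below $-1$. This includes every Barrow model with $\alpha\ge\alpha_c$. In general, outside the two borderline cases, $\omega_a$ ends below $-1$ if $\omega_{\rm eff}$ crosses the divide, and ends above $-1$ if it does not.}
\medskip

This has a thermodynamic reading. An entropy that grows with the horizon area $4\pi/H^2$ is nondecreasing at all times exactly when $\omega_{\rm eff}$ does not cross. Outside the borderline cases, this requirement forces any apparent phantom stage to finish with a crossing in the direction indicated by DESI. Table \ref{tab:results} summarizes the Barrow model.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
Region & $\omega_{\rm eff}$ & $\omega_a$\\
\hline
$\alpha\ge\alpha_c$ & always $>-1$ & always $>-1$\\
$\alpha<\alpha_c$, $u_*<u_c$ & one crossing & finally $<-1$\\
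$\alpha<\alpha_c$, $u_c<u_*<1$ & always $>-1$ & finally $>-1$\\
$\alpha<\alpha_c$, $u_*>1$ & always $>-1$ & finally $>-1$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:results}Regimes of the Barrow model with conserved baryons and $0<\Delta\le2$. The final de Sitter state is sustained by creation for $u_*<1$, and by the holographic term alone for $u_*\ge1$.}
\end{table}

\subsection{Three special cases}

Case (i) is the constant rate with the Cohen cutoff, $\alpha=\Delta=0$. Here $J_{1/2}(f)=\sqrt f\,\mathrm{artanh}\sqrt f$, which equals one at $f_c\simeq0.69$. The observed fraction is far below this value, so the model shows no phantom behavior.

Case (ii) is $\alpha=-1$, $\Delta=0$. Without baryons it reproduces the $\Lambda$CDM background exactly \cite{waga}. With baryons, Eq.~(\ref{eq:master}) for $\kappa=1$ gives
\begin{equation}
y=\phi\left(\frac1f-\ln\mathcal N\right).
\end{equation}
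The divide is crossed for every $f>0$, when
\begin{equation}
\ln\mathcal N=\frac1f+\frac1{1-\phi}.
\end{equation}
The crossing recedes to the infinite future as $f\to0$. For $f=0.157$ it takes place at $\mathcal N\simeq1.6\times10^3$, or $\phi_\times\simeq1.2\times10^{-4}$. Afterwards $1+\omega_{\rm eff}\simeq\phi\ln(\phi/\phi_\times)$, whose minimum is about $-4\times10^{-5}$, so the effect is late and shallow in this case. The rate $\Gamma\propto H/\rho_m$ of Ref.~\cite{ljo} keeps the $\Lambda$CDM background when baryons are present, but it is then not a function of $H$ alone.

Case (iii) is $\Delta=2$, $\alpha<-1$ and $\beta<\gamma^k$. Now $\mu=1$, $k>1$ and $u_*>1$, so $\omega_{\rm eff}$ never crosses. By Eq.~(\ref{eq:wa}), $1+\omega_a$ has the sign of $W=fP-1$. Writing $\Omega_i=\rho_i/\rho_T$ and using $\kappa(1-\phi)=k\Omega_m$, we find from Eq.~(\ref{eq:system})
\begin{equation}
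W'=g(1-k\Omega_m)W+g(1-f-k\Omega_m),
\end{equation}
with $W\to0$ in the past. The factor $I=\exp[-\int_{-\infty}^\tau g(1-k\Omega_m)d\tau]$ is finite by Eq.~(\ref{eq:N}), and
\begin{equation}
(IW)'=Ig\,(1-f-k\Omega_m). \label{eq:IW}
\end{equation}
Since $g=(u/u_*)^k<u$ and $\Omega_b<1-u$, we have
\begin{equation}
\Omega_m'/\Omega_m=g\Omega_b-(1-g)u<0.
\end{equation}
Thus $k\Omega_m$ decreases from $k(1-f)>1-f$ to zero. By Eq.~(\ref{eq:IW}), $IW$ first decreases from zero and then increases, and by (R5) it ends up positive. \emph{The apparent dark energy is initially phantom and crosses to the quintessence side exactly once.}

This crossing can lie in our past. Equation (\ref{eq:N}) gives $W=(1-f)[(1-g)\mathcal N-1]$. Moreover $0<u'=u(1+\omega_{\rm eff})<u(1-u)$, so at present
\begin{equation}
\ln\mathcal N_0>\int_0^\gamma\frac{g\,du}{u(1-u)}=\beta\sum_{n=0}^\infty\frac{\gamma^n}{n+k}.
\end{equation}
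A sufficient condition for the crossing to have already occurred is therefore
\begin{equation}
\sum_{n=0}^\infty\frac{\gamma^n}{n+k}\ge-\frac{\ln(1-\beta)}{\beta}.
\end{equation}
For $\alpha=-2$, $\beta=0.1$ and $\gamma=0.65$, the first four terms on the left exceed $1.10$, while the right side is below $1.06$. At fixed $g$, Eqs.~(\ref{eq:inverse}) and (\ref{eq:ustar}) show that $fP-\mu$ depends continuously on the parameters. Its negative sign at an earlier epoch and its positive sign today thus persist on an open set of $(\alpha,\beta,\gamma,\Delta)$, which includes values $\Delta<2$. The DESI direction does not require a running Barrow exponent, although we make no claim about the amplitude of the signal.

The fits of Ref.~\cite{ccl} did not separate the baryons, so they can only serve as an illustration. Their full model, with $\alpha=-0.19$, belongs to the first row of Table \ref{tab:results}. Their fit with $\alpha=-1$ has $u_*\simeq15$ and belongs to the last row. Their fit with $\Delta=0$ gives $\alpha=-0.55^{+0.17}_{-0.16}$, only about one standard deviation above $\alpha_c$. Their fit with $\alpha=0$ has $\Delta<0$; there $\mu$ vanishes at a finite $H$, and (H1) does not hold.

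\section{Conclusions and perspectives}
\label{sec:final}

We have shown that the phantom regime sought in Ref.~\cite{ccl} can be reached without changing the holographic density or the creation rate, provided the baryons are conserved separately. For any horizon entropy and any rate obeying (H1), the total EoS crosses the divide at most once and never returns. When creation also fades monotonically at high density, the outcome is decided by a critical baryon fraction, and the phantom stage ends in de Sitter space.

For the Barrow model, Eq.~(\ref{eq:critical}) converts the measured baryon fraction into the threshold $\alpha_c\simeq-0.72$, independent of $\beta$, $\gamma$ and $\Delta$. A confirmed phantom stage of the apparent dark energy would exclude every model with $\alpha\ge\alpha_c$. Below the threshold there are solutions whose total EoS crosses the divide. There are also solutions in which only the apparent dark energy crosses, in the direction favored by DESI, while the horizon entropy keeps growing.

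These results concern the homogeneous background, and those of section \ref{sec:critical} neglect radiation. For $\Delta>0$ we have bounded the boundary $u_c$ but have no closed expression for it. The crossing of $\omega_{\rm eff}$ requires $\Gamma>3H$, so it lies in the future for $\beta<1$. We have performed no statistical analysis. A fit that keeps the baryons separate, together with a study of perturbations, is needed to decide on which side of $\alpha_c$ the data lie.

\end{document}
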